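# Global dissipation of the original energy and sharp stabilization for a linear second-order scheme for the nonlocal Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Qiao and Wang proved convergence and modified-energy stability of a doubly stabilized linear Crank–Nicolson scheme for the nonlocal Cahn–Hilliard equation. Their results hold on a finite time interval, for small time steps comparable to the mesh size. For the same scheme we prove a maximum-norm bound and decay of the *original* energy for *all time*, with stabilization constants fixed in advance. This holds for every time step if the second constant is large, and for small time steps if it is zero. We also prove optimal error estimates in all Sobolev norms with no mesh-ratio condition, under a lower bound on the first constant that we show to be sharp.

## 1. Introduction

### 1.1 The equation and the scheme

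Let $\Omega=(\mathbb R/2\pi\mathbb Z)^d$ with $d\ge1$; other periodic cubes reduce to this one by scaling. Let $J\in C^m(\Omega)$, $m\ge2$, be even and nonnegative. Put
$$Ku=\varepsilon^2J*u,\qquad b=\varepsilon^2\int_\Omega J,\qquad L=b-K,$$
and assume, as in [1], that $\gamma:=b-1>0$. With $f(u)=u^3-u$ and $g(u)=u^3+\gamma u$, the nonlocal Cahn–Hilliard equation is
$$\Phi_t=\Delta\mu(\Phi),\qquad \mu(u)=f(u)+Lu=g(u)-Ku,\qquad \Phi(0)=\phi_0\in C^\infty(\Omega).\tag{1}$$

Let $N$ be even and $h=2\pi/N$. Functions on the grid $h\mathbb Z^d/2\pi\mathbb Z^d$ carry the inner product $\langle v,w\rangle=h^d\sum vw$, with norm $\|\cdot\|$. For $\xi\in(\mathbb Z/N\mathbb Z)^d$, let $|\xi|$ be the length of a shortest representative, and let $\langle\xi\rangle=\max(1,|\xi|)$. The discrete Sobolev norms are
$$\|w\|_\sigma^2=(2\pi)^d\sum_\xi\langle\xi\rangle^{2\sigma}|\hat w(\xi)|^2 .$$
The spectral Laplacian $\Delta_N$ has symbol $-|\xi|^2$, and $L_Nw(\mathbf x)=\varepsilon^2h^d\sum_{\mathbf y}J(\mathbf x-\mathbf y)(w(\mathbf x)-w(\mathbf y))$. Set
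$$\mu_N(w)=f(w)+L_Nw,\qquad E_N(w)=\tfrac14\|w^2-1\|^2+\tfrac12\langle L_Nw,w\rangle .$$

The scheme of [1], with step $\tau>0$ and constants $A_0,A_1\ge0$, is
$$\frac{\phi^{n+1}-\phi^n}{\tau}=\Delta_N\big(\tilde\mu^n+A_1\tau(\phi^{n+1}-\phi^n)\big),\tag{2}$$
$$\tilde\mu^n=\tfrac32f(\phi^n)-\tfrac12f(\phi^{n-1})+A_0(\phi^{n+1}-2\phi^n+\phi^{n-1})+L_N\big(\tfrac34\phi^{n+1}+\tfrac14\phi^{n-1}\big).$$
The *standard start* takes $\phi^{-1}=\phi^0=\phi_0$ on the grid and uses (2) for all $n\ge0$.

### 1.2 Previous results

Du, Ju, Li and Qiao [2] introduced the case $A_1=0$. The best results I know for (2) are those of Li, Qiao and Wang [1], for $d=2,3$. Fix $T$, and let $M_0$ be $1+\max_{t\le T}(\|\Phi\|_\infty+\|\Phi_t\|_\infty)$, evaluated on the Fourier projection of $\Phi$. They assume that:

- $A_0\ge\frac32M_0^2$;
- $\tau$ and $h$ are small, depending on $T$, and $c_1h\le\tau\le c_2h$;
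- $\phi^1$ is accurate to third order.

They obtain an $\ell^2$ error $O(\tau^2+h^m)$ on $[0,T]$. If also $A_1\ge\frac{19}4M_0^2$, a modified energy decreases on $[0,T]$.

Related finite-time analyses treat first-order [3], BDF2 [4] and exponential [5] schemes. As noted in [6], the analyses [1,3,4] are local in time because a global regularity estimate is missing. More recent work treats a stabilized BDF3 scheme [7] and a scheme for the logarithmic potential [8]; the latter again assumes $c_1h\le\tau\le c_2h$.

Unconditional stability is known for nonlinear convex-splitting schemes [9]. For stabilized linear schemes it is known for the local Cahn–Hilliard equation [10,11], where the proofs use fourth-order diffusion, which (1) lacks. The general theory of implicit–explicit multistep methods [12] gives modified energies and assumes a globally Lipschitz nonlinearity.

### 1.3 New results

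Define
$$A_*(M)=\frac32M^2-\frac{3+\gamma}{4}.$$
Write $\bar w$ for the mean of $w$, and $\Pi w=w-\bar w$. The energy law we prove is
$$E_N(\phi^{n})-E_N(\phi^{n-1})\le-\frac1{2\tau}\|\phi^{n}-\phi^{n-1}\|_{-1}^2-\frac{A_1\tau}2\|\phi^{n}-\phi^{n-1}\|^2<0.\tag{3}$$
We call $\phi_0$ *nonstationary* if $\mu(\phi_0)$ is not constant.

**Theorem A (stability for all time).** Put
$$\kappa=2b+\varepsilon^2\|\Delta J\|_{L^1},\quad \Gamma=\max\{2,\|(-\Delta)^{-1}\Pi\|_{L^\infty\to L^\infty}\},\quad M=8\|\phi_0\|_\infty+18\sqrt{\kappa\Gamma},$$
and let $A_0>A_*(M)$. There are $k_0,N_0,B>0$, depending only on $d,\varepsilon,J,\phi_0,A_0$, with the following property. If
$$N\ge N_0\qquad\text{and}\qquad \frac{\tau}{1+A_1\tau^2}\le k_0,\tag{4}$$
then the solution with the standard start satisfies
$$\|\phi^n\|_\infty\le M,\qquad\|\phi^n\|_{d+5}\le B\qquad\text{for all }n\ge0.$$
If $\phi_0$ is nonstationary, it also satisfies (3) for all $n\ge1$.

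The second condition in (4) holds for **every** $\tau>0$ once $A_1\ge(2k_0)^{-2}$. It also holds with $A_1=0$ whenever $\tau\le k_0$.

**Theorem B (convergence without a mesh-ratio condition).** Let $\Phi$ be a smooth solution of (1) on $\Omega\times[0,T]$, and let $M_T=\max|\Phi|$. Let $A_0,A_1\ge0$ with $A_0>A_*(M_T)$, and let $s>d/2$. Suppose that (2) holds for $n\ge1$, and put $e^n=\phi^n-\Phi(n\tau)$ on the grid. There are $\delta_*,C>0$, independent of $\tau$ and $h$, such that $\tau+h+\|e^0\|_s+\|e^1\|_s\le\delta_*$ implies
$$\max_{n\tau\le T}\|e^n\|_\sigma\le C\big(\|e^0\|_\sigma+\|e^1\|_\sigma+\tau^2+h^m\big),\qquad0\le\sigma\le s.\tag{5}$$
With the standard start, for all sufficiently small $\tau$ and $h$,
$$\max_{n\tau\le T}\big(\|e^n\|_\infty+\|e^n\|_s\big)\le C(\tau^2+h^m),$$
and (3) holds for $n\tau\le T$ if $\phi_0$ is nonstationary.

For smooth solutions, the convergence theorem of [1] follows by taking $s=2$, $\sigma=0$ and applying the inverse inequality to its starting errors.

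**Theorem C (sharpness).** Let $M,T>0$, $0\le A_0<A_*(M)$, $A_1\ge0$ and $\Phi\equiv M$. Let $N\to\infty$ with $c_1h\le\tau\le c_2h$, where $c_1,c_2>0$. There are starting values with $e^0=0$ and $\|e^1\|_s=O(h^q)$ for all $s,q$, such that $\max_{n\tau\le T}\|e^n\|\to\infty$.

The bound $M$ in Theorem A is explicit but not optimized, and $k_0,N_0$ are not computed. The borderline case $A_0=A_*(M_T)$ is left open.

**Methods and credit.** Section 3 is a multiplier argument in the tradition of Dahlquist's G-stability. The combination $A_0-A_*(M_0)$ already occurs inside the estimates of [1]. Section 4 treats the numerical solution as an exact solution of a slightly forced viscous equation, for which we prove a maximum principle uniform in the viscosity. Section 5 shows that the increments $\phi^n-\phi^{n-1}$ never leave a cone of slowly varying sequences. It uses a weighted form of Samarskii's energy identity for three-level schemes [13], and is inspired by the Dirichlet quotients of Foias and Saut [14].

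## 2. Preliminaries

Constants $c,C>0$ never depend on $n,N,\tau$. In Sections 2–5 they do not depend on $A_1$ either.

### 2.1 Standard facts

**(F1)** Put $|w|_A=\sum|\hat w(\xi)|$. For $s>d/2$ we have $\|w\|_\infty\le|w|_A\le C\|w\|_s$ and $\|vw\|_s\le C\|v\|_s\|w\|_s$. The product bound follows from Young's inequality on $(\mathbb Z/N\mathbb Z)^d$, where $|\xi|$ satisfies the triangle inequality.

**(F2)** Let $I_N$ be real trigonometric interpolation, with Nyquist coefficients shared equally among their shortest representatives. Then $\|I_Nw\|_{H^\sigma}\simeq\|w\|_\sigma$, and $\|u-I_Nu\|_{H^\sigma}\le Ch^2\|u\|_{H^{\sigma+2}}$ for $\sigma>d/2$. A trigonometric polynomial $u$ of degree at most $N/2$ in each variable satisfies $\|u\|_{\ell^q}\le C\|u\|_{L^q}$ for $1\le q\le\infty$, where $\ell^q$ is the grid norm [15, Ch. X].

**(F3)** (Gagliardo–Nirenberg.) For integers $0<l<s$,
$$\|\partial_i^lu\|_{L^{2s/l}}\le C\|u\|_\infty^{1-l/s}\|u\|_{H^s}^{l/s}.$$

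**(F4)** (De Giorgi–Nash [16, Ch. III, Thm. 10.1].) Let $u$ be a Lipschitz weak solution of $u_t-\nabla\cdot(a\nabla u)=F$ on $\Omega\times[t-1,t]$, with $0<a_0\le a\le a_1$. Then its spatial Hölder seminorm satisfies $[u(t)]_\alpha\le C(\sup|u|+\sup|F|)$. Here $\alpha\in(0,1)$ and $C$ depend only on $d,a_0,a_1$.

### 2.2 Reformulation

The operator $L_N$ is a nonnegative Fourier multiplier. Put $K_N=b-L_N$. By Jackson's theorem, $J$ is uniformly within $Ch^m$ of a trigonometric polynomial of degree less than $N/2$ in each variable. The trapezoidal rule is exact in degrees less than $N$. Hence, for $\max_i|\xi_i|\le N/2$, the symbols satisfy
$$|\hat L_N(\xi)-\hat L(\xi)|\le Ch^m,\qquad|\hat K_N(\xi)|\le C\langle\xi\rangle^{-2}.\tag{6}$$

Define
$$k=\frac{\tau}{1+A_1\tau^2},\qquad\theta=\frac{A_1\tau^2}{1+A_1\tau^2}\in[0,1).$$
On mean-zero grid functions let
$$W=\tau^{-1}(-\Delta_N)^{-1}+A_1\tau=k^{-1}\big[(1-\theta)(-\Delta_N)^{-1}+\theta\big],\qquad \|w\|_W^2=\langle Ww,w\rangle .$$
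On that space,
$$k^{-1}(-\Delta_N)^{-1}\le W\le k^{-1},\qquad \pm K_N\le CkW.\tag{7}$$

Put $v^n=\phi^n-\phi^{n-1}$ and $a^n=(\phi^n)^2+\phi^n\phi^{n-1}+(\phi^{n-1})^2-1$, so that $f(\phi^n)-f(\phi^{n-1})=a^nv^n$. Define the self-adjoint operators
$$P=A_0+\tfrac34L_N,\qquad Q_n=\tfrac32a^n-2A_0,\qquad R_n=A_0+\tfrac14L_N-\tfrac12a^n.$$
Then (2) says that $v^{n+1}$ has mean zero and
$$Wv^{n+1}+\Pi\tilde\mu^n=0,\qquad\tilde\mu^n=\mu_N(\phi^n)+Pv^{n+1}-R_nv^n.\tag{8}$$

In Sections 3–6 we take $k\le1$ so small that, by (7),
$$W+P\ge\tfrac12W+\tfrac34b.\tag{9}$$
Solving (8) for $v^{n+1}$ and using (7), (9) and (F1) gives
$$\|\phi^n\|_\infty,\|\phi^{n-1}\|_\infty\le M\ \Longrightarrow\ \|v^{n+1}\|\le C_M,\tag{10}$$
$$\|\phi^n\|_\sigma,\|\phi^{n-1}\|_\sigma\le B\ \Longrightarrow\ \|v^{n+1}\|_{\sigma-2}\le C_Bk\qquad(\sigma>d/2).\tag{11}$$

## 3. A linear dissipation inequality

**Lemma 1.** Let $M\ge0$, $A_0>A_*(M)$ and $I=[-1,3M^2-1]$. There are constants $c,C,\eta>0$ and quadratic forms $\Psi_p$ ($p\in I$), depending only on $M,A_0,\gamma$, such that
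$$cx^2\le\Psi_p(x,y)\le C(x^2+y^2)$$
and the following holds. Let $p,\tilde p$ be $I$-valued grid functions with $\|p-\tilde p\|_\infty\le\eta$. Let $z,x,y$ be mean-zero grid functions satisfying
$$W(z-x)+\Pi\big[\tfrac32px-\tfrac12\tilde py+A_0(z-2x+y)+b(\tfrac34z+\tfrac14y)\big]=\Pi F.\tag{12}$$
Then $\mathcal F_p(x,y):=\|x\|_W^2+\langle\Psi_p(x,y),1\rangle$ satisfies
$$\mathcal F_p(z,x)-\mathcal F_{\tilde p}(x,y)+c\big(\|z\|^2+\|x\|^2+\|y\|^2\big)\le C\|F\|^2.$$

*Proof.* We first argue pointwise. Put $q=z-2x+y$ and $\beta=A_0+b/4-p/2$. For $p\in I$ we have $p+b\ge\gamma$ and $\beta\ge\beta_0:=A_0-A_*(M)>0$. When $\tilde p=p$, the bracket in (12) equals
$$\ell=\tfrac12(p+b)(z+x)+\beta q.$$
Let $\Theta=1+\gamma^{-1}\max_I\beta$ and $\zeta=z+x+2\Theta(z-x)$. Then
$$\ell\zeta=\tfrac12(p+b)(z+x)^2+\beta q(z+x)+\Theta\beta q^2+\Theta(p+b)(z^2-x^2)+\Theta\beta\big[(z-x)^2-(x-y)^2\big].$$
By Young's inequality, the sum of the first three terms is at least $\frac\gamma4(z+x)^2+\beta_0q^2$.

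This last form vanishes only on the line spanned by $(z,x,y)=(1,-1,-3)$. At nonzero points of that line, $y^2-x^2>0$. By compactness of the unit sphere there are $c,c_0>0$ such that
$$\tfrac\gamma4(z+x)^2+\beta_0q^2+c_0(y^2-x^2)\ge3c(z^2+x^2+y^2).$$
Set $\Psi_p(x,y)=\Theta(p+b)x^2+\Theta\beta(x-y)^2+c_0y^2$. We obtain
$$\ell\zeta\ge\Psi_p(z,x)-\Psi_p(x,y)+3c(z^2+x^2+y^2).$$

Now test (12) with $\zeta$, and note that $\langle W(z-x),\zeta\rangle\ge\|z\|_W^2-\|x\|_W^2$. Replacing $\tilde p$ by $p$, both in (12) and in $\Psi_{\tilde p}(x,y)$, costs at most $C\eta(\|z\|^2+\|x\|^2+\|y\|^2)$. Take $\eta$ small and apply Young's inequality to $\langle F,\zeta\rangle$. ∎

## 4. Bounds for all time

In this section $M$ and $A_0$ are as in Theorem A, the start is standard, $u^j=I_N\phi^j$, and $\eta$ is given by Lemma 1.

### 4.1 A Hölder bound gives a Sobolev bound

**Lemma 2.** For $\alpha\in(0,1)$ and $H>0$ there is $B(H)$, independent of $n,N,k,\theta$, with the following property. If
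$$\|u^j\|_\infty\le M,\qquad[u^j]_\alpha\le H,\qquad6M\|v^j\|_\infty\le\eta\qquad(0\le j\le n),\tag{13}$$
then $\|\phi^j\|_{d+5}\le B(H)$ for $0\le j\le n+1$.

*Proof.* Let $s=d+6$. Let $S_i$ be translation by $h$ in direction $i$, and let $D_i=(S_i-1)/h$. The symbol of $D_i$ has modulus between $\frac2\pi|\xi_i|$ and $|\xi_i|$.

Fix $j\le n$ and omit this index. The discrete Leibniz rule gives
$$D_i^sf(\phi)=p_iD_i^s\phi+\rho_i,\qquad p_i=\phi^2+\phi\,S_i^s\phi+(S_i^s\phi)^2-1\in I.$$
Here $\rho_i$ is a fixed finite sum of products of translates of $D_i^{l_1}\phi$, $D_i^{l_2}\phi$, $D_i^{l_3}\phi$, where $l_1+l_2+l_3=s$ and each order is less than $s$.

Let $u_\varrho$ be a mollification of $u$ at scale $\varrho$. Then $\|u-u_\varrho\|_\infty\le H\varrho^\alpha$ and $\|\partial_i^lu_\varrho\|_\infty\le CM\varrho^{-l}$. Also, $D_i^lu$ is an average of translates of $\partial_i^lu$. By (F2), and (F3) applied to $u-u_\varrho$, we get for $0<l<s$
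$$\|D_i^l\phi\|_{\ell^{2s/l}}\le C\|\partial_i^lu\|_{L^{2s/l}}\le C(H\varrho^\alpha)^{1-l/s}\|\phi\|_s^{l/s}+CM\varrho^{-l}.$$
Given $\delta>0$, a small choice of $\varrho$ bounds this by $(\delta\|\phi\|_s+C_{\delta,H})^{l/s}$. Undifferentiated factors are bounded by $M$. Hölder's inequality therefore gives, for every $\delta>0$,
$$\|\rho_i\|\le\delta\|\phi\|_s+C_{\delta,H}.$$
By (10), $\|\phi^j\|\le C$ for $j\le n+1$. For these $j$, (6) and interpolation give $\|K_ND_i^s\phi^j\|\le\delta\|\phi^j\|_s+C_\delta$.

Apply $D_i^s$ to (8) at a step $j\le n$. The result is (12) for $(z,x,y)=D_i^s(\phi^{j+1},\phi^j,\phi^{j-1})$, with $p=p_i^j$, $\tilde p=p_i^{j-1}$ and
$$F=-\tfrac32\rho_i^j+\tfrac12\rho_i^{j-1}+K_ND_i^s\big(\tfrac34\phi^{j+1}+\tfrac14\phi^{j-1}\big).$$
Moreover $\|p-\tilde p\|_\infty\le6M\|v^j\|_\infty\le\eta$.

Put $\mathcal F^j=\sum_i\mathcal F_{p_i^{j-1}}(D_i^s\phi^j,D_i^s\phi^{j-1})$. The mean is conserved, so $\|\phi^j\|_s^2\le C\sum_i\|D_i^s\phi^j\|^2+C$. Lemma 1, with $\delta$ small, gives
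$$\mathcal F^{j+1}-\mathcal F^j+c\big(\|\phi^j\|_s^2+\|\phi^{j-1}\|_s^2\big)\le C_H.$$
By (7),
$$c\|\Pi\phi^j\|_{s-1}^2\le k\mathcal F^j\le C\big(\|\phi^j\|_s^2+\|\phi^{j-1}\|_s^2\big).$$
Thus $\mathcal F^{j+1}\le(1-c'k)\mathcal F^j+C_H$ for some $c'\in(0,1)$. It follows that $k\mathcal F^j\le\max(k\mathcal F^0,C_H/c')$ for $j\le n+1$. Since $k\mathcal F^0\le C$, the lemma follows. ∎

### 4.2 A forced viscous equation

Let $G$ be the multiplier on $\Omega$ with symbol $|\xi|^2/(1-\theta+\theta|\xi|^2)$, which is the symbol of $(kW)^{-1}$. Put $\nu=\theta/(1-\theta)$ and
$$V=(1-\nu\Delta)^{-1}=\int_0^\infty e^{-t}e^{t\nu\Delta}\,dt.$$
Then $V$ is convolution with a probability measure, and
$$\theta G=1-V,\qquad G=(1-V)-V\Delta,\qquad G^{-1}\Pi=(1-\theta)(-\Delta)^{-1}\Pi+\theta\Pi.$$
For $\theta=0$ we have $G=-\Delta$. Hence, for every $\theta\in[0,1)$, we have $Gz\ge0$ at a global maximum point of a smooth function $z$. Also,
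$$\|GKu\|_\infty\le\kappa\|u\|_\infty,\qquad\|G^{-1}\Pi u\|_\infty\le\Gamma\|u\|_\infty .$$

In the next two lemmas, $u$ is continuous on $\Omega\times[0,t_*]$ and smooth on each of finitely many closed time slabs covering it. With $u_t$ denoting the left derivative, we assume
$$u_t=-G\mu(u)+r,\qquad\bar r(t)=0,\qquad\|r(t)\|_{C^1}\le1,\qquad\|u(0)\|_\infty\le M/8.\tag{14}$$

**Lemma 3.** Under (14), $|u|<M$ on $\Omega\times[0,t_*]$.

*Proof.* Suppose that $U:=\max|u|\ge M$. Then $U^2\ge324\kappa\Gamma$ and $U\ge36$, and the conserved mean satisfies $|\bar u|\le U/8$. Put
$$\lambda=20\kappa,\qquad w=G^{-1}\Pi u,\qquad z=g(u)-\lambda w.$$
Let $|z|$ attain its space-time maximum at $(\mathbf x_0,t_0)$. After replacing $(u,r)$ by $(-u,-r)$ if necessary, $z\ge0$ there. Let $y=u(\mathbf x_0,t_0)$.

Since $|w|\le\Gamma U$, we have $g(y)\ge g(U)-2\lambda\Gamma U$. As $y\le U$, this gives
$$y^3\ge U^3-40\kappa\Gamma U\ge\tfrac78U^3.$$
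In particular $y>M/8$, so $t_0>0$. Therefore $z_t\ge0$ and $Gz\ge0$ at $(\mathbf x_0,t_0)$.

The second inequality says $Gg(u)\ge\lambda(y-\bar u)$. So at this point
$$\lambda^{-1}u_t\le-y+\bar u+\frac{\kappa U+1}\lambda\le-y+\frac U5.$$
The mean of $\mu(u)$ is the mean of $f(u)$, and $|Ku|\le bU$. Hence
$$-w_t=\Pi\mu(u)-G^{-1}r\le g(y)+bU+U^3+U+\Gamma.$$
Using $g(y)-yg'(y)=-2y^3$, we conclude that
$$0\le\lambda^{-1}z_t\le-2y^3+\frac U5(3U^2+\gamma)+U^3+(b+1)U+\Gamma\le-\frac3{20}U^3+3bU+\Gamma.$$
The right side is negative because $U^2\ge648\,b\Gamma$. This is a contradiction. ∎

**Lemma 4.** Assume (14) and $\|u(0)\|_{C^2}\le C_0$. There is $\alpha\in(0,1)$ such that the following hold.

1. If $|(G+\Delta)\mu(u)|\le1$ everywhere, then $[u(t)]_\alpha\le H_1$ on $[0,t_*]$.
2. If $\theta\ge\theta_0>0$, then $[u(t)]_\alpha\le H_2(\theta_0)$ on $[0,t_*]$.

The numbers $\alpha$, $H_1$ and the function $H_2$ depend only on $d,\varepsilon,J,M,C_0$.

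*Proof.* By Lemma 3, $\gamma\le g'(u)\le3M^2+\gamma$.

In case 1,
$$u_t-\nabla\cdot(g'(u)\nabla u)=-\Delta Ku-(G+\Delta)\mu(u)+r,$$
and the right side is bounded by $\kappa M+2$. Extend $u$ by $u(t)=u(0)$ for $t<0$. There it solves the same equation with the bounded right side $-\Delta g(u(0))$. Now apply (F4).

In case 2, the identity $\theta G=1-V$ gives
$$\theta\,\partial_t\partial_iu+g'(u)\,\partial_iu=\partial_i\big(Ku+V\mu(u)+\theta r\big).$$
The heat-kernel formula for $V$ gives $\|\partial_iV\|_{L^\infty\to L^\infty}\le C\nu^{-1/2}\le C\theta_0^{-1/2}$. So the right side is bounded by $C(1+\theta_0^{-1/2})$. At each point of $\Omega$ this is a scalar ODE with damping $g'(u)\ge\gamma$. Hence $|\partial_iu|\le\max\{C_0,\,C(1+\theta_0^{-1/2})/\gamma\}$, which bounds $[u(t)]_\alpha$. ∎

### 4.3 Proof of the bounds in Theorem A

Take $N$ so large that $\|u^0\|_\infty\le\|\phi_0\|_\infty+1\le M/8$. The norms $\|u^0\|_{C^2}$ are bounded independently of $N$.

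*The residual.* Suppose that $\|\phi^j\|_{d+5}\le B$ for $j\le n+1$. Let $u$ be the piecewise linear function of $t\in[0,(n+1)k]$ with $u(jk)=u^j$. By (8), on $(jk,(j+1)k]$,
$$u_t=-G\mu(u)+r,\qquad r=G\big(\mu(u)-I_N\tilde\mu^j\big).$$
By (11), $\|v^j\|_{d+3}\le C_Bk$ for $j\le n+1$. Hence $\mu(u)-\mu(u^j)$ and $I_N(\tilde\mu^j-\mu_N(\phi^j))$ are $O(k)$ in $H^{d+3}$. By (F2) and (6), $\mu(u^j)-I_N\mu_N(\phi^j)$ is $O(h^2)$ in $H^{d+3}$.

The symbol of $G$ satisfies $0\le|\xi|^2-\hat G(\xi)\le\theta|\xi|^4$, and $H^{d+1}\subset C^1$. So there is a constant $C_*(B)$ such that
$$\|r\|_{C^1}\le C_*(B)(k+h^2),\qquad\|v^{n+1}\|_\infty\le C_*(B)k,\qquad|(G+\Delta)\mu(u)|\le C_*(B)\theta.\tag{15}$$

*The constants.* Choose them in the following order.

1. Take $\alpha$ and $H_1$ from Lemma 4.
2. Put $\theta_0=1/C_*(B(H_1))$, and take $H_2=H_2(\theta_0)$.
3. Choose $k_0$ and $N_0$ so that (4) implies $C_*(B(H_i))(k+h^2)\le\min\{1,\eta/(6M)\}$ for $i=1,2$.

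We take each $H_i$ large enough to bound $[u^0]_\alpha$ as well. Set $H=H_1$ if $\theta\le\theta_0$, and $H=H_2$ otherwise.

*The induction.* Condition (13) holds for $n=0$, since $v^0=0$. Suppose it holds for $n$. Lemma 2 gives (15) with $B=B(H)$. Hence (14) holds on $[0,(n+1)k]$, and $6M\|v^{n+1}\|_\infty\le\eta$. Lemma 3 gives $\|u^{n+1}\|_\infty\le M$. Lemma 4 gives $[u^{n+1}]_\alpha\le H$, by case 1 if $\theta\le\theta_0$ and by case 2 otherwise.

Thus (13) holds for all $n$, and Lemma 2 gives the Sobolev bound. ∎

## 5. Dissipation of the original energy

**Proposition 5.** Let $M,B,\delta_0>0$ be arbitrary, and let $A_0\ge0$ with $A_0>A_*(M)$. There is $k_*>0$, independent of $N$, $\theta$ and $n_*$, with the following property. Suppose that $k\le k_*$ and that the solution with the standard start satisfies
$$\|\Pi\mu_N(\phi^0)\|\ge\delta_0,\qquad\|\phi^n\|_\infty\le M,\quad\|\phi^n\|_{d+3}\le B\quad(0\le n\le n_*).$$
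Then (3) holds for $1\le n\le n_*$.

This completes the proof of Theorem A, because for nonstationary $\phi_0$ we have $\|\Pi\mu_N(\phi^0)\|\to\|\Pi\mu(\phi_0)\|_{L^2}>0$ as $N\to\infty$.

*Proof.* Only iterates with index at most $n_*$ occur below.

**Step 1: the increments.** Subtracting consecutive copies of (8) gives, for $n\ge1$,
$$W(v^{n+1}-v^n)+\Pi\big(Pv^{n+1}+Q_nv^n+R_{n-1}v^{n-1}\big)=0.\tag{16}$$
The operators $P,Q_n,R_n$ are uniformly bounded on $\ell^2$. For $n\ge2$ put
$$Y_n=\|v^{n-1}\|_W^2,\qquad Z_n=\|v^n\|^2+\|v^{n-1}\|^2+\|v^n-v^{n-1}\|_W^2,\qquad\eta_n=\sum_{j=n-1}^{n+1}\|v^j\|_\infty .$$
By (11), $\|v^n\|_{d+1}\le Ck$. Testing (16) with $v^{n+1}-v^n$ and using (9) gives $Z_{n+1}\le C(\|v^n\|^2+\|v^{n-1}\|^2)$ for $n\ge1$. Also $\|v\|_\infty\le C\|v\|^{1/2}\|v\|_{d+1}^{1/2}$. Therefore, for $n\ge2$,
$$Z_{n+1}\le C_1Z_n,\qquad Z_n\le Ck^2,\qquad\eta_n\le Ck^{1/2}Z_n^{1/4}\le Ck.\tag{17}$$

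Taylor's formula gives $E_N(\phi^n)-E_N(\phi^{n-1})\le\langle\mu_N(\phi^{n-1}),v^n\rangle+C\|v^n\|^2$. With (8), this yields
$$E_N(\phi^n)-E_N(\phi^{n-1})\le-Y_{n+1}+C_1\big(\|v^n\|^2+\|v^{n-1}\|^2\big).\tag{18}$$
The middle expression in (3) is $-\frac12Y_{n+1}$. So the task is to show that $Z_n/Y_{n+1}$ stays small.

**Step 2: a family of quadratic forms.** For $0\le\lambda\le\frac12$, put $\rho=1-\lambda$ and $T_n=P+\rho^{-1}R_{n-1}$. Define
$$\mathcal Q_n(x,y)=\|x-y\|_W^2-\lambda\|y\|_W^2+\langle T_nx,x\rangle+2\langle Q_nx,y\rangle+\rho\langle T_ny,y\rangle,$$
and set $q_n(\lambda)=\mathcal Q_n(v^n,v^{n-1})$. We claim that, after enlarging $C_1\ge2$, for small $k$ and $0\le\lambda\le1/C_1$,
$$C_1^{-1}Z_n-(\lambda+C_1k)Y_n\le q_n(\lambda)\le C_1Z_n-\lambda Y_n,\tag{19}$$
$$q_n'(\lambda)\le C_1Z_n-Y_n,\tag{20}$$
$$q_{n+1}(\lambda)\le(1-\lambda)q_n(\lambda)+C_1\eta_nZ_n.\tag{21}$$

The upper bound in (19) and inequality (20) follow from boundedness of the operators.

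For the lower bound, note that at $\lambda=0$ the last three terms of $\mathcal Q_n$ sum to
$$\tfrac12\big\langle(P+Q_n+R_{n-1})(x+y),x+y\big\rangle+\tfrac12\big\langle(P-Q_n+R_{n-1})(x-y),x-y\big\rangle.$$
Since $-1\le a^n\le3M^2-1$ and $\|a^n-a^{n-1}\|_\infty\le Ck$,
$$P+Q_n+R_{n-1}=L_N+\tfrac32a^n-\tfrac12a^{n-1}\ge\gamma-Ck-K_N,$$
$$P-Q_n+R_{n-1}=4A_0+L_N-\tfrac32a^n-\tfrac12a^{n-1}\ge4(A_0-A_*(M))-K_N.$$
By (7), the terms with $K_N$ cost at most $Ck(\|y\|_W^2+\|x-y\|_W^2)$. Passing from $0$ to $\lambda$ changes these three terms by at most $C\lambda(\|x\|^2+\|y\|^2)$. This proves (19).

For (21), write $(z,x,y)=(v^{n+1},v^n,v^{n-1})$ and $\zeta=z-\rho y$. Expanding and using self-adjointness,
$$\begin{aligned}\mathcal Q_n(z,x)-\rho\,\mathcal Q_n(x,y)&=\big\langle W(z+\rho y-2x)+T_n(z+\rho y)+2Q_nx,\ \zeta\big\rangle\\&=2\big\langle W(z-x)+Pz+Q_nx+R_{n-1}y,\ \zeta\big\rangle-\big\langle(W+P-\rho^{-1}R_{n-1})\zeta,\zeta\big\rangle.\end{aligned}$$
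The first term of the last line vanishes by (16), since $\bar\zeta=0$. Moreover
$$P-R_{n-1}=\tfrac12(L_N+a^{n-1})\ge\tfrac12(\gamma-K_N).$$
So (7) shows that $W+P-\rho^{-1}R_{n-1}\ge0$ on mean-zero functions when $k$ and $\lambda$ are small. Thus $\mathcal Q_n(z,x)\le\rho\,q_n(\lambda)$. Finally, $|\mathcal Q_{n+1}(z,x)-\mathcal Q_n(z,x)|\le C\eta_nZ_{n+1}\le C\eta_nZ_n$. This proves (21).

Now fix
$$\lambda_1=\frac1{24C_1^3},\qquad\lambda_2=\frac{\lambda_1}{4C_1^2}.$$
By (17), we may take $k$ so small that $C_1k\le\lambda_2$ and $4C_1^2\eta_n\le\lambda_2$ for all $n$.

**Step 3: the cone $q_n(\lambda)\le0$ is almost invariant.** Suppose that $0\le\lambda\le2\lambda_1$ and $q_n(\lambda)\le0$. By (19), $Z_n\le Y_n/(8C_1^2)$. Since $Y_{n+1}^{1/2}\ge Y_n^{1/2}-Z_n^{1/2}$, we get
$$Y_{n+1}\ge\tfrac14Y_n,\qquad C_1^2Z_n\le\tfrac12Y_{n+1}.\tag{22}$$
Now (17) and (20) give $q_{n+1}'\le-\frac12Y_{n+1}$ on $[0,1/C_1]$. By (21), $q_{n+1}(\lambda)\le\frac12\eta_nY_{n+1}$. Hence
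$$q_{n+1}(\lambda+\eta_n)\le0.\tag{23}$$

**Step 4: slow and fast indices.** Call $n\ge2$ *slow* if $C_1Z_n\le\lambda_1Y_n$, and *fast* otherwise. If $n$ is slow, then $q_n(\lambda_1)\le0$ by (19). If $n$ is fast, then (19) and (21) give
$$q_n(\lambda_2)\ge\frac{Z_n}{2C_1},\qquad q_{n+1}(\lambda_2)\le\Big(1-\frac{\lambda_2}2\Big)q_n(\lambda_2).\tag{24}$$

The index $2$ is slow. Indeed, $v^0=0$, so (8) gives $\|Wv^1\|\ge\delta_0-Ck\ge\delta_0/2$. By (7),
$$Y_2\ge k\|Wv^1\|^2\ge k\delta_0^2/4,$$
whereas $Z_2\le Ck^2$. These two bounds and (18) also prove (3) for $n=1$.

**Step 5: conclusion.** Fix $n\ge2$, and let $l\le n$ be the last slow index. The indices $l+1,\dots,n$ are fast. By (24), (19) and (17),
$$Z_j\le Ck^2(1-\lambda_2/2)^{j-l}\qquad(l\le j\le n).$$
Using (17) again,
$$\sum_{j=l}^{n-1}\eta_j\le Ck\sum_{i\ge0}(1-\lambda_2/2)^{i/4}\le\lambda_1$$
for small $k$, uniformly in $l$ and $n$.

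Start from $q_l(\lambda_1)\le0$ and apply (23) repeatedly. We obtain $q_n(\lambda)\le0$ for some $\lambda\le2\lambda_1$. Hence (22) holds for every $n\ge2$. Its first inequality gives $Y_{n+1}>0$ by induction. Its second inequality and (18) give
$$E_N(\phi^n)-E_N(\phi^{n-1})\le-\tfrac12Y_{n+1}<0.\qquad∎$$

## 6. Proof of Theorem B

Let $U^n$ be the restriction of $\Phi(n\tau)$ to the grid, and put $p^n=f'(U^n)$. Then $p^n$ takes values in $[-1,3M_T^2-1]$, and $\|p^n-p^{n-1}\|_\infty\le C\tau$.

**Consistency.** Substitute $U$ for $\phi$ in (8), with $\Pi(U^{n+1}-U^n)$ as the argument of $W$. By Taylor expansion at $(n+\frac12)\tau$, the spectral accuracy of interpolation, and (6), the residual $r^n$ satisfies
$$\|r^n\|_{s+1}\le C(\tau^2+h^m).$$
Both (1) and (2) conserve mass, so $|\bar e^n|\le|\bar e^1|+Ch^m$ for $n\ge1$. We also have
$$f(\phi^n)-f(U^n)=p^ne^n+\mathcal N^n,\qquad\mathcal N^n=3U^n(e^n)^2+(e^n)^3.$$

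**A multiplier adapted to the step size.** Fix $\sigma\in[0,s]$. Let $\Lambda$ have symbol $\omega(|\xi|)$, where
$$\omega(t)=t^{\sigma+1}(1+\tau t^2)^{-1/2}.$$
Comparing symbols gives
$$\|\Pi e\|_\sigma^2\le\tau\|\Lambda e\|_W^2+\tau\|\Lambda e\|^2\le(1+A_1\tau)\|\Pi e\|_\sigma^2.\tag{25}$$

Since $0\le\omega'(t)\le(\sigma+1)t^\sigma$, we have $|\omega(|\xi+\xi'|)-\omega(|\xi|)|\le C\langle\xi'\rangle^{\sigma+1}\langle\xi\rangle^\sigma$. Young's convolution inequality, the smoothness of $\Phi$, and (6) give
$$\|[\Lambda,p^n]e\|+\|K_N\Lambda e\|\le C\|e\|_\sigma.\tag{26}$$

Since $\omega$ increases and $\omega(2t)\le2^{\sigma+1}\omega(t)$, we also have $\omega(|\xi+\xi'|)\le C(\omega(|\xi|)+\omega(|\xi'|))$. So, by Young's inequality,
$$\|\Lambda\mathcal N^n\|\le C\big(|U^n|_A+|e^n|_A\big)|e^n|_A\|\Lambda e^n\|+C|\Lambda U^n|_A|e^n|_A\|e^n\|.$$
If $\|e^n\|_s\le\delta\le1$, then (F1) gives
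$$\|\Lambda\mathcal N^n\|\le C\delta\|\Lambda e^n\|+C\|e^n\|.\tag{27}$$

**The error estimate.** Suppose that $\|e^j\|_s\le\delta$ for $0\le j\le n$, where $n\ge1$ and $(n+1)\tau\le T$. Apply $\Lambda$ to the error equation at a step $1\le j\le n$. This gives (12) for $(z,x,y)=\Lambda(e^{j+1},e^j,e^{j-1})$, with $p=p^j$ and $\tilde p=p^{j-1}$. By (26) and (27), the forcing satisfies
$$\|F\|\le C\delta\big(\|\Lambda e^j\|+\|\Lambda e^{j-1}\|\big)+C\sum_{l=j-1}^{j+1}\|e^l\|_\sigma+C(\tau^2+h^m).$$
Fix $\delta$, uniformly for $\sigma\in[0,s]$, so small that the dissipation in Lemma 1 absorbs the first term.

Put $X_0=0$ and $X_j=\tau\mathcal F_{p^{j-1}}(\Lambda e^j,\Lambda e^{j-1})$ for $j\ge1$. Let
$$\mathcal E_\sigma=\|e^0\|_\sigma+\|e^1\|_\sigma+\tau^2+h^m.$$
By (25) and the bound on the means, $X_1\le C\mathcal E_\sigma^2$ and $\|e^j\|_\sigma^2\le C(X_j+\mathcal E_\sigma^2)$. Lemma 1 now gives
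$$X_{j+1}-X_j\le C\tau\big(X_{j+1}+X_j+X_{j-1}+\mathcal E_\sigma^2\big).$$
For small $\tau$, the discrete Gronwall inequality yields $\|e^{n+1}\|_\sigma\le C\mathcal E_\sigma$, with $C$ independent of $n$. Taking $\sigma=s$ and $\delta_*$ small recovers $\|e^{n+1}\|_s\le\delta$. This proves (5) by induction.

**The standard start.** Here $e^0=0$ and $v^1=-(W+P)^{-1}\Pi\mu_N(U^0)$. The symbol of $(W+P)^{-1}$ differs from $\tau|\xi|^2$ by at most $C\tau^2|\xi|^4$. Hence, in $\|\cdot\|_s$,
$$v^1=\tau\Delta_N\mu_N(U^0)+O(\tau^2)=U^1-U^0+O(\tau^2+\tau h^m).$$
So (5) and (F1) give the stated error bound.

Finally, choose $M>M_T$ with $A_0>A_*(M)$. For nonstationary $\phi_0$ and small $\tau,h$, the error bound with $s=d+3$ verifies the hypotheses of Proposition 5 up to $n_*=\lfloor T/\tau\rfloor$. Since $k\le\tau$, this gives (3). ∎

## 7. Proof of Theorem C

Let $\chi(\mathbf x)=\cos(Nx_1/2)$. On the grid, $\chi^2=1$ and $\bar\chi=0$. Put $p=3M^2-1$. For real $y$,
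$$\Pi f(M+y\chi)=(py+y^3)\chi.$$
Moreover $W\chi=w\chi$ and $L_N\chi=\ell\chi$. As $N\to\infty$, we have $w=4/(\tau N^2)+A_1\tau\to0$, and $\ell\to b$ by (6).

Take $\phi^0=M$ and $\phi^1=M-\exp(-\sqrt N)\chi$. These starting values have the stated accuracy. The numerical solution is exactly $\phi^n=M+(-1)^nz_n\chi$, where $z_0=0$, $z_1=\exp(-\sqrt N)$ and
$$\big(w+A_0+\tfrac34\ell\big)z_{n+1}=\big(\tfrac32p-2A_0-w\big)z_n+\big(\tfrac12p-A_0-\tfrac14\ell\big)z_{n-1}+\tfrac32z_n^3+\tfrac12z_{n-1}^3.$$

Put $D=A_*(M)-A_0=\frac12p-\frac14b-A_0>0$. The three bracketed coefficients converge, respectively, to
$$A_0+\tfrac34b,\qquad A_0+\tfrac34b+3D,\qquad D.$$
Hence there is $\rho>1$, independent of $N$, such that for large $N$ induction gives $z_n\ge0$ and $z_{n+1}\ge\rho z_n$. At $n=\lfloor T/\tau\rfloor\ge cN$,
$$\|e^n\|=(2\pi)^{d/2}z_n\ge\rho^{\,cN-1}\exp(-\sqrt N)\longrightarrow\infty.\qquad∎$$
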